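\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\DV}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BW}{\mathbb{W}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
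\newcommand{\fp}{\mathfrak{p}}
\newcommand{\pd}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{\bf Matsumura--Nishida theory for a moving and rotating body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper treats the Navier--Stokes equations for a viscous, compressible, barotropic fluid outside a three dimensional body which translates, rotates and deforms, with non-slip boundary conditions. The velocity and acceleration of the body, its deformation and the external force are assumed to be small, uniformly in time. They need not decay or be periodic. We prove that small initial data, possibly of infinite energy, generate unique global strong solutions, that any two such solutions approach each other at an algebraic rate, and that there is exactly one small solution defined for all real times. It follows that steady and time periodic flows around a translating and rotating body exist and are asymptotically stable. We also solve Finn's starting problem for compressible fluids.

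The proof uses maximal regularity in Lagrange coordinates on long but finite time intervals, and a whole space estimate at low frequencies. Both are carried out in an inertial frame, so no spectral analysis of operators with rotation terms is needed.
\end{abstract}
{\small Key words and phrases. Compressible Navier--Stokes equations, exterior domain, rotating obstacle, starting problem, time periodic flow, maximal regularity.}

\section{Introduction}

Matsumura and Nishida \cite{MN} proved in 1983 that a viscous compressible fluid outside a fixed obstacle stays regular for all time if it starts close to rest. Shibata \cite{S} recast their theorem in the $L_p$-$L_q$ maximal regularity framework. A main reason for studying exterior domains, however, is the flow around a body that moves. In this paper we extend the theory to that problem.

We first describe the equations. Let $\CO\subset\BR^3$ be a bounded open set with $C^\infty$ boundary $\Gamma$ such that $\Omega=\BR^3\setminus\overline{\CO}$ is connected. Fix $R$ with $\overline\CO\subset B_R=\{|y|<R\}$. At time $t$ the body occupies $\Phi_t(\CO)$ and the fluid occupies $\Omega_t=\Phi_t(\Omega)$, where
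$$\Phi_t(y)=h(t)+Q(t)\bigl(y+d(y,t)\bigr),\qquad Q(t)\in SO(3),\qquad d(y,t)=0\ \text{ for } |y|\ge R.$$
The body is rigid if $d=0$. Its translational and angular velocities $\ell(t)$ and $\omega(t)$ are defined by $\ell=Q^\top h'$ and $Q^\top Q'z=\omega\times z$. The density $\rho$ and the velocity $\bv$ satisfy
\begin{equation}\label{ns}\begin{aligned}
\pd_t\rho+\dv(\rho\bv)&=0&&\text{in $\Omega_t$},\\
\rho(\pd_t\bv+\bv\cdot\nabla\bv)-\DV\bigl(\mu\bD(\bv)+\nu\dv\bv\,\bI-\fp(\rho)\bI\bigr)&=\rho\bff&&\text{in $\Omega_t$},\\
\bv(\Phi_t(y),t)&=\pd_t\Phi_t(y)&&\text{for $y\in\Gamma$},
\end{aligned}\end{equation}
and $(\rho,\bv)\to(\rho_*,0)$ at spatial infinity. Here $\bD(\bv)=\nabla\bv+(\nabla\bv)^\top$, $\mu>0$, $\mu+\nu>0$, and $\fp$ is smooth with $\fp'(\rho_*)>0$. We choose units so that $\rho_*=\fp'(\rho_*)=1$, and we write
$$\theta=\rho-1,\qquad U=(\theta,\bv),\qquad \CL\bv=\mu\Delta\bv+(\mu+\nu)\nabla\dv\bv.$$

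For a body at rest, the case $p=2$ of Shibata's result reads as follows.

\begin{thm}[\cite{S}]\label{thm:S}
Let $\Phi_t(y)=y$, $\bff=0$ and $0<\sigma<1/6$. Set $r=2(2+\sigma)/(4+\sigma)$ and $b=(3-\sigma)/(4+2\sigma)$. Let $\theta_0$ be small in $H^1_r\cap H^1_6$, and let $\bv_0$ be small in $L_r\cap B^1_{2,2}\cap B^1_{6,2}$ with $\bv_0|_\Gamma=0$. Then \eqref{ns} has a unique global solution with these initial data, and $\jb{t}^b\nabla\bv\in L_2((0,\infty),H^1_2\cap H^1_6)$.
\end{thm}

The proof in \cite{S} rests on $\int_0^\infty\|\nabla\bv\|_{L_\infty}dt<\infty$, which makes Lagrange coordinates global in time. The proof in \cite{MN} rests on the smallness of the total energy. Neither is available when the body keeps moving. The flow then does not decay in time, and it must be allowed to behave like $|x|^{-1}$ in space. Moreover, in the frame of a rotating body the equations contain the drift $(\omega\times z)\cdot\nabla$. Its coefficient is unbounded, so it is not a small perturbation however small $\omega$ is.

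We measure the motion and the force by
$$M=\esssup_t\Bigl\{|(\ell,\omega,\ell',\omega')(t)|+\sum_{k=0}^2\|\pd_t^kd(\cdot,t)\|_{C^3(\BR^3)}+\|\bff(\cdot,t)\|_{L_1(\BR^3)\cap H^1_4(\BR^3)}\Bigr\},$$
where $t$ runs over the interval on which they are given.

To measure the flow, let $\Delta_j$ be homogeneous Littlewood--Paley projections with radial symbols supported in $2^{j-1}\le|\xi|\le2^{j+1}$. Extend $U$ by zero to $\BR^3$, and put $U^\flat=\sum_{j\le0}\Delta_jU$ and $U^\sharp=U-U^\flat$. We set
\begin{gather*}
\|U\|_\CI=\|\theta\|_{H^1_4(\Omega_t)}+\|\bv\|_{B^1_{4,2}(\Omega_t)},\qquad
[U]_s=\|U^\sharp\|_{L_2}+\sup_{j\le0}2^{js}\|\Delta_jU\|_{L_2},\\
\CN(U)=\|U\|_\CI+[U]_{1/2}.
\end{gather*}
The norm $[U]_{1/2}$ is finite if $U\in L_2$. It is also finite if $|U|\le C\jb{x}^{-1}$ and $|\nabla U|\le C\jb{x}^{-2}$. A solution of \eqref{ns} is called \emph{strong} if, on each compact time interval,
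$$\inf\rho>0,\qquad\theta\in L_\infty(H^1_4(\Omega_t)),\qquad\bv\in L_2(H^2_4(\Omega_t)),\qquad\pd_t\bv\in L_2(L_4(\Omega_t)).$$
The following theorem is the main result of this paper.

\begin{thm}\label{thm:main}
There are positive constants $\epsilon_0$, $\delta_0$ and $C$, depending only on $\CO,R,\mu,\nu,\fp$ and satisfying $C\epsilon_0\le\delta_0$, with the following properties.

\smallskip\noindent
{\rm(1) (Global existence.)} Let the motion and the force be given for $t\ge0$. Let $U_0$ satisfy the boundary condition at $t=0$, and assume that $\epsilon=M+\CN(U_0)\le\epsilon_0$. Then \eqref{ns} has a unique strong solution on $[0,\infty)$ with $U(0)=U_0$, and
\begin{equation}\label{bound}
\sup_{t\ge0}\Bigl\{\CN(U(t))+\|\bv\|_{L_2((t,t+1),H^2_4)}+\|\pd_t\bv\|_{L_2((t,t+1),L_4)}\Bigr\}\le C\epsilon.
\end{equation}
{\rm(2) (Stability.)} Let $M\le\epsilon_0$. Let $U_1,U_2$ be strong solutions on $[0,\infty)$ for the same motion and force, with $\sup_t\CN(U_i(t))\le\delta_0$. Then $D=U_1-U_2$ satisfies
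\begin{gather}
[D(t)]_{1/2}+\jb{t}^{1/12}[D(t)]_{2/3}\le C[D(0)]_{1/2},\label{stab1}\\
\|D(t)\|_{L_q(\Omega_t)}\le C_q\jb{t}^{-\frac12+\frac3{2q}}\quad(3<q\le10/3),\qquad\lim_{t\to\infty}\|D(t)\|_{L_\infty(\Omega_t)}=0.\label{stab2}
\end{gather}
{\rm(3) (Entire solution.)} Let the motion and the force be given for $t\in\BR$, with $M\le\epsilon_0$. Then there is exactly one strong solution on $\BR$ with $\sup_t\CN(U(t))\le\delta_0$. It satisfies \eqref{bound} with $\epsilon=M$ and with the supremum taken over $\BR$.
\end{thm}

To state the consequences, we pass to the frame of the body:
$$\tilde\rho(z,t)=\rho(h+Qz,t),\qquad\tilde\bv(z,t)=Q^\top\bv(h+Qz,t),\qquad\tilde\bff(z,t)=Q^\top\bff(h+Qz,t).$$
For a rigid body, with $\mathbf V=\ell+\omega\times z$, problem \eqref{ns} becomes
\begin{equation}\label{body}\begin{aligned}
\pd_t\tilde\rho+\dv\bigl(\tilde\rho(\tilde\bv-\mathbf V)\bigr)&=0&&\text{in $\Omega$},\\
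\tilde\rho\bigl(\pd_t\tilde\bv+(\tilde\bv-\mathbf V)\cdot\nabla\tilde\bv+\omega\times\tilde\bv\bigr)-\CL\tilde\bv+\nabla\fp(\tilde\rho)&=\tilde\rho\tilde\bff&&\text{in $\Omega$},\\
\tilde\bv&=\mathbf V&&\text{on $\Gamma$}.
\end{aligned}\end{equation}

\begin{thm}\label{thm:cor}
Let $M\le\epsilon_0$.

\smallskip\noindent
{\rm(1) (Periodic flows.)} If $\ell,\omega,d,\tilde\bff$ have a common period in $t$, then the entire solution has this period in the frame of the body.

\smallskip\noindent
{\rm(2) (Steady flows.)} If $d=0$ and $\ell,\omega,\tilde\bff$ are independent of $t$, then \eqref{body} has exactly one steady solution $(\tilde\rho-1,\tilde\bv)\in H^1_4(\Omega)\times H^2_4(\Omega)^3$ whose norm $\CN$ is at most $\delta_0$.

\smallskip\noindent
The flows in {\rm(1)} and {\rm(2)} attract every solution given by Theorem \ref{thm:main}\,{\rm(1)} for the same motion and force, in the sense of \eqref{stab2}.

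\smallskip\noindent
{\rm(3) (Starting problem.)} Let $d=0$, $\bff=0$, and $(\ell,\omega)(t)\to(\ell_\infty,\omega_\infty)$ as $t\to\infty$. In the frame of the body, every solution given by Theorem \ref{thm:main}\,{\rm(1)} converges to the steady flow for $(\ell_\infty,\omega_\infty)$, uniformly on bounded subsets of $\Omega$. If $(\ell,\omega)$ is constant for large $t$, the convergence holds in the sense of \eqref{stab2}.
\end{thm}

\begin{remark}
(1) There is no restriction on $h$ and $Q$ themselves. The body may travel arbitrarily far and turn arbitrarily often, about an axis that changes with time. Its volume may vary.

(2) Theorem \ref{thm:cor}\,(3) applies in particular when the body and the fluid are at rest at $t=0$. This is the problem posed by Finn \cite{F} for incompressible fluids.

(3) The exponent in \eqref{stab2} is that of the heat equation with initial values behaving like $|x|^{-1}$ at infinity.

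(4) The force need not be a gradient. For a body at rest and $\bff=0$, the class of initial data in Theorem \ref{thm:main} contains that of Theorem \ref{thm:S}. We assume a smooth boundary, whereas \cite{S} assumes a $C^2$ boundary.
\end{remark}

We turn to related results. For incompressible fluids these questions have a long history. Galdi, Heywood and Shibata \cite{GHS} solved the starting problem for a translating body. Steady flows around a rotating body were constructed by Galdi \cite{G}, their stability was studied by Hishida and Shibata \cite{HS}, and the corresponding starting problem by Takahashi \cite{T}. Yamazaki \cite{Y} treated forces that are merely bounded in time, and Hishida \cite{H} developed the linear theory for time dependent rigid motions.

Much less is known for compressible fluids. Novotn\'y and Padula \cite{NP1,NP2} constructed small steady flows past a body at rest or in uniform translation. In the whole space, steady flows driven by a general force were shown to be stable by Shibata and Tanaka \cite{ST} and by Deguchi \cite{De}. For a rotating body, Kra\v cmar, Ne\v casov\'a and Novotn\'y \cite{KNN} constructed weak solutions. Eiter, Ne\v casov\'a and Oschmann \cite{ENO} recently studied weak-strong uniqueness and the low Mach number limit, and Farwig and Pokorn\'y \cite{FP} analysed a linearized steady model. To our knowledge, neither global strong solutions nor steady strong solutions were known around a rotating body, and the compressible starting problem was open even for a pure translation.

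The paper is organized as follows. In Sect.~2 we introduce Lagrange coordinates and state the two estimates on which the proof rests. Sect.~3 concerns the linearized equations outside a body at rest. In Sect.~4 we estimate the nonlinear terms on a finite time interval, and in Sect.~5 we obtain estimates uniform in time. Theorems \ref{thm:main} and \ref{thm:cor} are proved in Sect.~6. Sect.~7 contains some comments.

The main point of the proof is the following. Take a long time interval of length $T$, and data that are small depending on $T$. In Lagrange coordinates, problem \eqref{ns} is then a small perturbation of the linear problem outside a body at rest. The reason is that these coordinates follow the fluid, which is at rest at infinity, and not the body. The linear evolution over time $T$ maps $[\,\cdot\,]_{1/2}$ into a weaker norm $|\cdot|_*$ with a small constant. Conversely, from far away the body looks like a moving point source of strength $|U|_*$. A whole space estimate therefore recovers $[U]_{1/2}$ from $|U|_*$, with a constant independent of $T$ and of the path of the body. For large $T$ the two estimates close.

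Several ingredients are borrowed. The combination of Lagrange coordinates, maximal regularity and linear decay is that of \cite{S}, and the cut-off argument in Sect.~3 is of the type used in \cite{KS}. The use of $\dot B^{1/2}_{2,\infty}$ for the low frequencies of compressible flows is due to Deguchi \cite{De}, and the quadratic estimate in Sect.~5 is a dyadic form of the weak $L_3$ estimates of Meyer \cite{Me} and Yamazaki \cite{Y}. Deducing steady and periodic compressible flows from stability goes back to Valli \cite{V}, for bounded domains.

We close this section with the notation. The symbols $L_q$, $L_{q,\infty}$ and $H^m_q$ denote Lebesgue, weak Lebesgue and Sobolev spaces, and $H^{k,m}_q=H^k_q\times(H^m_q)^3$. We set $B^1_{4,2}=(L_4,H^2_4)_{1/2,2}$, so that $B^1_{4,2}\subset H^1_4\subset L_\infty$. The dual of $H^1_0$ is $H^{-1}$, and $\dot H^1=\{u\in L_6(\BR^3)\mid\nabla u\in L_2\}$. All norms are chosen invariant under rigid motions. We write $\jb{t}=(1+t^2)^{1/2}$, and $L_p(E)$ for $L_p((0,T),E)$. Constants $C_T$ may depend on $T$, \emph{while constants $C$ never do}. Both may depend on the exponent $s$ introduced below. We fix a radial function $\zeta\in C_0^\infty(B_{R+2})$ equal to $1$ on $B_{R+1}$.

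\section{Equations in Lagrange coordinates and statement of the main estimates}

From now on $M$ is small, and the motion and the force are given for $t\ge0$.

We first construct a reference flow. The field
$$\bb(z,t)=\tfrac12\operatorname{curl}\bigl[\zeta(z)(\ell\times z-|z|^2\omega)\bigr]$$
is divergence free and equals $\ell+\omega\times z$ on $B_{R+1}$. Put
$$\bu_b(y,t)=Q\bigl(\bb(y+d,t)+\pd_td\bigr),\qquad\bv_b=\bu_b\circ\Phi_t^{-1},\qquad\rho_b=(\det\nabla\Phi_t)^{-1}\circ\Phi_t^{-1}.$$
For $|y|<R+1$ we have $\bu_b=\pd_t\Phi_t$. For $|x-h|>R$ we have $\rho_b=1$ and $\dv\bv_b=0$. Hence $(\rho_b,\bv_b)$ satisfies the continuity equation and the boundary condition. Thus $U_b=(\rho_b-1,\bv_b)$ is a strong solution of \eqref{ns} with the force
$$\bff_b=\pd_t\bv_b+\bv_b\cdot\nabla\bv_b-\rho_b^{-1}\bigl(\CL\bv_b-\nabla\fp(\rho_b)\bigr).$$
Both $U_b$ and $\bff_b$ are supported in $|x-h(t)|\le R+2$, and
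\begin{equation}\label{ref}
\CN(U_b(t))+\|\bff_b(t)\|_{L_1\cap H^1_4}\le CM.
\end{equation}

Consider now a time interval $[t_0,t_0+T]$. The equations and the norms are invariant under time translations and under time independent rigid changes of coordinates. So we may assume that $t_0=0$, $h(0)=0$ and $Q(0)=\bI$. Lagrange coordinates are defined by
\begin{equation}\label{X}
x=X(y,t)=\Phi_0(y)+\int_0^t\bu(y,\tau)\,d\tau,\qquad(\eta,\bu)(y,t)=(\theta,\bv)(X(y,t),t)\qquad(y\in\Omega).
\end{equation}
Let $\bk=\nabla X-\bI=\nabla d(\cdot,0)+\int_0^t\nabla\bu\,d\tau$. We denote by $\nabla_X$, $\dv_X$ and $\CL_X$ the operators obtained by replacing $\pd_i$ with $\sum_j((\bI+\bk)^{-1})_{ji}\pd_j$. The linearized operator is
$$\CA(\sigma,\bw)=(-\dv\bw,\ \CL\bw-\nabla\sigma).$$
In terms of $W=(\eta,\bu-\bu_b)$, problem \eqref{ns} becomes
\begin{equation}\label{lag}\begin{gathered}
\pd_tW-\CA W=\bigl(F,\ \bG+\bff(X,t)\bigr)-(\pd_t-\CA)(0,\bu_b)\quad\text{in $\Omega\times(0,T)$},\\
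(\bu-\bu_b)|_\Gamma=0,\qquad W(0)=W_0:=U(0)\circ\Phi_0-(0,\bu_b(\cdot,0)),
\end{gathered}\end{equation}
where
$$F=\dv\bu-(1+\eta)\dv_X\bu,\qquad\bG=\frac{\CL_X\bu-\nabla_X\fp(1+\eta)}{1+\eta}-(\CL\bu-\nabla\eta).$$
No unbounded coefficient appears in \eqref{lag}.

The first estimate gives a solution on a long interval. It also shows that the regularity norm is damped up to lower order terms.

\begin{prop}\label{prop:step}
For every $T\ge1$ there is $\kappa_T>0$ with the following property. Let $U(t_0)$ satisfy the boundary condition, and let $\kappa=\|U(t_0)\|_\CI+M\le\kappa_T$. Then \eqref{ns} has a unique strong solution on $J=[t_0,t_0+T]$ with this initial value, and
\begin{gather}
\sup_{t\in J}\|U(t)\|_\CI+\|\bv\|_{L_2(J,H^2_4)}+\|\pd_t\bv\|_{L_2(J,L_4)}\le C_T\kappa,\label{step1}\\
\|U(t_0+T)\|_\CI\le(CT^{-3/8}+C_T\kappa)\|U(t_0)\|_\CI+C_T\bigl([U(t_0)]_{1/2}+M\bigr).\label{step2}
\end{gather}
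\end{prop}

The second estimate compares two solutions, uniformly in time. We will use it both for stability and, with $U_2=U_b$, for existence.

\begin{thm}\label{thm:comp}
Let $1/2\le s<3/4$ and $\beta=(2s-1)/4$. There is $\delta(s)>0$ with the following property. Let $U_1,U_2$ be strong solutions on $[0,T_*]$ for the same motion and for forces $\bff_1,\bff_2$. Let $M_1,M_2$ be the corresponding values of $M$. If $M_i\le\delta(s)$ and $\sup_{t\le T_*}\CN(U_i(t))\le\delta(s)$ for $i=1,2$, then $D=U_1-U_2$ satisfies
$$\sup_{0\le t\le T_*}\jb{t}^\beta[D(t)]_s\le C\Bigl([D(0)]_{1/2}+\esssup_{t>0}\jb{t}^\beta\|(\bff_1-\bff_2)(t)\|_{L_1\cap L_2}\Bigr).$$
The constants $\delta(s)$ and $C$ are independent of $T_*$.
\end{thm}

\section{The linearized equations with slowly decaying data}

In this section the domain is $\Omega$. We consider the following problem for $W=(\sigma,\bw)$:
\begin{equation}\label{lin}
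\pd_tW-\CA W=\mathsf H\quad\text{in $\Omega\times(0,T)$},\qquad\bw|_\Gamma=0,\qquad W(0)=W_0.
\end{equation}
Let $\CI_0$ be the space of pairs in $H^1_4\times(B^1_{4,2})^3$ whose velocity component vanishes on $\Gamma$. Let $\BE_T=H^1_2((0,T),H^{1,0}_4)\cap L_2((0,T),H^{1,2}_4)$.

We quote two known results. Both are recorded in \cite[Sect.~5]{S}. The first is stated there for the equations shifted by a constant, which is equivalent on a finite interval. The second consists of two special cases of the $L_p$-$L_q$ decay estimates; see also \cite{KS}.

\begin{thm}[\cite{ES,SE}]\label{thm:known}
{\rm(1)} For $W_0\in\CI_0$ and $\mathsf H\in L_2(H^{1,0}_4)$, problem \eqref{lin} has a unique solution in $\BE_T$, and
\begin{equation}\label{mr}
\sup_{0\le t\le T}\|W(t)\|_\CI+\|W\|_{\BE_T}\le C_T\bigl(\|W_0\|_\CI+\|\mathsf H\|_{L_2(H^{1,0}_4)}\bigr).
\end{equation}
{\rm(2)} The operator $\CA$ with the non-slip condition generates an analytic semigroup $e^{t\CA}$ on $H^{1,0}_p$ for $1<p<\infty$. For $t\ge1$,
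\begin{align}
\|e^{t\CA}W_0\|_{H^{1,2}_4}&\le Ct^{-3/8}\bigl(\|W_0\|_{H^{1,0}_4}+\|W_0\|_{L_2}\bigr),\label{dec1}\\
\|\nabla e^{t\CA}W_0\|_{L_2}&\le Ct^{-7/8}\bigl(\|W_0\|_{H^{1,0}_2}+\|W_0\|_{L_{4/3}}\bigr).\label{dec2}
\end{align}
\end{thm}

The weaker norm mentioned in Sect.~1 is
$$|U|_*=\|U\|_{L_2(\BR^3)+\dot H^1},$$
where functions on $\Omega$ or $\Omega_t$ are extended by zero. For $U\in L_2+L_6$ it is equivalent to $\|\nabla U\|_{H^{-1}(\BR^3)}$. Throughout, $1/2\le s<3/4$. Plancherel's theorem and the inequalities of Sobolev and Bernstein give
\begin{gather}
\|U\|_{L_2+L_6}\le C|U|_*\le C[U]_s\le C[U]_{1/2}\le C\|U\|_{L_2},\label{n1}\\
[U]_s\le C|U|_*+\sup_{j\le0}2^{js}\|\Delta_jU\|_{L_2},\label{n2}\\
\|U^\flat\|_{H^2_4}+\|U^\flat\|_{L_{r,\infty}}\le C[U]_s,\qquad\frac1r=\frac12-\frac s3.\label{n3}
\end{gather}
The weak type bound in \eqref{n3} is the embedding $\dot B^s_{2,\infty}\subset L_{r,\infty}$.

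By \eqref{n1}, $|U|_*$ controls the $L_2$ norm of $U$ on any ball of radius $R+2$. Hence multiplication by $\zeta$, multiplication by the indicator function of $\Omega$, and composition with $y\mapsto y+d(y,t)$ are bounded for $|\cdot|_*$ and for $[\,\cdot\,]_s$. Also, $|U\circ X|_*$ is comparable to $|U|_*$ for every Lipschitz map $X$ of $\BR^3$ with $|\nabla X-\bI|\le1/2$, since this is true for the norms of $L_2$ and $\dot H^1$.

We will use the inequality
\begin{equation}\label{necas}
|u|_*\le C\|\nabla u\|_{H^{-1}(\Omega)}\qquad(u\in L_2(\Omega)).
\end{equation}
To prove it, let $c$ be the mean of $u$ on the connected set $\Omega'=\Omega\cap B_{R+2}$. Ne\v cas' inequality gives $\|u-c\|_{L_2(\Omega')}\le C\|\nabla u\|_{H^{-1}(\Omega)}$. Let $\tilde u$ be the extension of $u$ by the value $c$. For $\psi\in C_0^\infty(\BR^3)^3$,
$$\int_{\BR^3}\tilde u\dv\psi=\int_\Omega u\dv((1-\zeta)\psi)+\int_{\Omega'}(u-c)\dv(\zeta\psi).$$
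Thus $\|\nabla\tilde u\|_{H^{-1}(\BR^3)}\le C\|\nabla u\|_{H^{-1}(\Omega)}$, and \eqref{necas} follows on multiplying $\tilde u$ by the indicator function of $\Omega$.

We next consider \eqref{lin} at the level of the energy. The form associated with $-\CA$ on $L_2\times(H^1_0)^3$ is bounded and accretive. It becomes coercive after adding the $L_2$ inner product. By Lions' theorem, $e^{t\CA}$ is an analytic contraction semigroup on $L_2(\Omega)^4$, and \eqref{lin} has a solution with
\begin{equation}\label{en}
\|W\|_{L_\infty(L_2)}+\|\bw\|_{L_2(H^1_0)}\le C_T\bigl(\|W_0\|_{L_2}+\|\mathsf H\|_{L_2(L_2\times H^{-1})}\bigr).
\end{equation}
Let $\BW_T$ be the space of $W=(\sigma,\bw)$ with $\bw|_\Gamma=0$ and
$$\|W\|_{\BW_T}=\|W\|_{L_\infty(L_2+L_4)}+\|\nabla\bw\|_{L_2(L_2+L_4)}+\|\bw\|_{L_2(L_4)}<\infty.$$
This norm is bounded by the left sides of \eqref{mr} and \eqref{en}, up to a constant $C_T$.

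Solutions of \eqref{lin} are unique in $\BW_T$. Indeed, let the data vanish and let $\varphi=e^{-\jb{y}}$. Then $\varphi W$ is a solution of finite energy, whose source is bounded in $L_2\times H^{-1}$ by $C\|\varphi W\|_{L_2}$. By \eqref{en} and Gronwall's lemma it vanishes. In particular, the solutions in \eqref{mr} and \eqref{en} agree when both are defined.

\begin{lem}\label{lem:L2}
For $W_0\in L_2(\Omega)^4$ we have $|e^{t\CA}W_0|_*\le C\jb{t}^{-1/4}\|W_0\|_{L_2}$.
\end{lem}

\begin{proof}
Let $\|W_0\|_{L_2}=1$ and $W=e^{t\CA}W_0$. Put $a(\bw)=\mu\|\nabla\bw\|_{L_2}^2+(\mu+\nu)\|\dv\bw\|_{L_2}^2$. Testing the equations with $W$ and with $\pd_tW$ gives
$$(\pd_tW,W)+a(\bw)=0,\qquad\|\pd_tW\|_{L_2}^2+\frac d{dt}\Bigl(\frac12a(\bw)-(\sigma,\dv\bw)\Bigr)=2\|\dv\bw\|_{L_2}^2.$$
The first identity yields $\int_0^\infty a(\bw)\,dt\le1/2$ and $a(\bw)\le\|\pd_tW\|_{L_2}$.

Since $\pd_tW$ is also a solution, $\|\pd_tW\|_{L_2}$ is nonincreasing. By analyticity it is bounded by $C$ for $t\ge1$. The second identity therefore gives $\int_1^\infty\|\pd_tW\|_{L_2}^2dt\le C$. Consequently
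$$\|\pd_tW\|_{L_2}\le Ct^{-1/2},\qquad\|\nabla\bw\|_{L_2}\le Ct^{-1/4}\qquad(t\ge2).$$
As $\nabla\sigma=\CL\bw-\pd_t\bw$, the claim follows from \eqref{necas}. For $t\le2$ it follows from $|W|_*\le\|W\|_{L_2}\le1$.
\end{proof}

Let $e^{t\CA_0}$ be the corresponding semigroup in $\BR^3$. It satisfies the classical estimate
\begin{equation}\label{whole}
\|e^{t\CA_0}\Delta_jW\|_{L_2}\le Ce^{-c4^jt}\|\Delta_jW\|_{L_2}\qquad(j\le0).
\end{equation}
Indeed, for $|\xi|\le2$ and a small fixed $c'>0$, the function $|\hat\sigma|^2+|\hat\bw|^2+c'\operatorname{Re}(i\xi\hat\sigma\cdot\overline{\hat\bw})$ is comparable to $|\hat W|^2$, and its time derivative is at most $-c|\xi|^2|\hat W|^2$.

\begin{lem}\label{lem:slow}
Let $W_0\in\CI_0$, $[W_0]_s<\infty$ and $T\ge1$. Then
\begin{align}
|e^{t\CA}W_0|_*&\le C\jb{t}^{-1/8}[W_0]_s\qquad(t\ge0),\label{s1}\\
\|e^{t\CA}W_0\|_{\BW_T}&\le C_T[W_0]_s,\label{s2}\\
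\|e^{T\CA}W_0\|_\CI&\le CT^{-3/8}\|W_0\|_\CI+C_T[W_0]_s.\label{s3}
\end{align}
\end{lem}

\begin{proof}
On $\Omega$ write $W_0=W'+W''$, with $W'=W_0^\sharp+\zeta W_0^\flat$ and $W''=(1-\zeta)W_0^\flat$. Both terms belong to $\CI_0$. By \eqref{n3},
$$\|W'\|_{L_2}+\|W''\|_{H^2_4}\le C[W_0]_s,\qquad\|W'\|_{H^{1,0}_4}\le C\bigl(\|W_0\|_\CI+[W_0]_s\bigr).$$
We apply \eqref{mr} to $W''$. Together with \eqref{en} for $W'$ this gives \eqref{s2}. Together with \eqref{dec1} for $W'$ it gives \eqref{s3}.

By Lemma \ref{lem:L2}, it remains to prove \eqref{s1} for $e^{t\CA}W''$. Let $Z(t)=e^{t\CA_0}W_0^\flat$. Since $s<3/4$, \eqref{whole} and Bernstein's inequality give $\|Z(t)\|_{H^2_4}\le C[W_0]_s$ and
\begin{align*}
\|\nabla Z(t)\|_{L_2}&\le C\sum_{j\le0}2^{j/4}e^{-c4^jt}[W_0]_s\le C\jb{t}^{-1/8}[W_0]_s,\\
\|Z(t)\|_{H^1_\infty}&\le C\sum_{j\le0}2^{3j/4}e^{-c4^jt}[W_0]_s\le C\jb{t}^{-3/8}[W_0]_s.
\end{align*}
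Put $K=\CA(\zeta Z)-\zeta\CA Z$. It is supported in $B_{R+2}$, and $\|K\|_{H^{1,0}_2}\le C\|Z\|_{H^1_\infty}$. We have $(\pd_t-\CA)((1-\zeta)Z)=K$, so by uniqueness
$$e^{t\CA}W''=(1-\zeta)Z(t)-\int_0^te^{(t-\tau)\CA}K(\tau)\,d\tau.$$
In the integral we use \eqref{dec2} and \eqref{necas} when $t-\tau\ge1$, and contractivity in $L_2$ otherwise. This gives
$$|e^{t\CA}W''|_*\le C\Bigl(\jb{t}^{-1/8}+\int_0^t\jb{t-\tau}^{-7/8}\jb{\tau}^{-3/8}d\tau\Bigr)[W_0]_s\le C\jb{t}^{-1/8}[W_0]_s.\qedhere$$
\end{proof}

\section{Estimates of nonlinear terms on a finite interval}

\begin{proof}[Proof of Proposition \ref{prop:step}]
We solve \eqref{lag}. Let
$$n(\eta,\bu)=\|\eta\|_{L_\infty(H^1_4)}+\|\bu\|_{L_2(H^2_4)}.$$
Then $\|\bk\|_{L_\infty(H^1_4)}\le C_T(M+n)$. We consider only functions with $\bu=\bu_b$ on $\Gamma$, and with $M+n$ so small that $\|(\eta,\bk)\|_{L_\infty(H^1_4)}$ is below a small constant independent of $T$.

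For such functions $X(\cdot,t)=\Phi_t$ on $\Gamma$. Extend $X(\cdot,t)$ by $\Phi_t$ in $\CO$. If $M$ is small depending on $T$, the extension is Lipschitz on $\BR^3$ with $|\nabla X-\bI|\le1/2$. It is therefore a bi-Lipschitz homeomorphism of $\BR^3$, and it maps $\Omega$ onto $\Omega_t$. By the chain rule, composition with $X(\cdot,t)$ or its inverse has norm at most $C$ on $L_4$, $H^1_4$ and $H^2_4$. By interpolation the same is true on $B^1_{4,2}$.

The nonlinear terms have the form
$$F=V_0(\eta,\bk)\nabla\bu,\qquad\bG=V_1(\eta,\bk)\nabla^2\bu+V_2(\eta,\bk)\nabla\eta+V_3(\eta,\bk)\nabla\bk\,\nabla\bu.$$
The coefficients $V_i$ are smooth near the origin, and $V_0,V_1,V_2$ vanish there. The space $H^1_4$ is an algebra embedded in $L_\infty$, and composition with smooth functions is Lipschitz on its small balls. Hence the right side $\mathsf H$ of \eqref{lag} satisfies
\begin{align}
\|\mathsf H\|_{L_2(H^{1,0}_4)}&\le C_T(M+n^2),\label{H1}\\
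\|\mathsf H_1-\mathsf H_2\|_{L_2(H^{1,0}_4)}&\le C_T(M+n_1+n_2)\,n(\eta_1-\eta_2,\bu_1-\bu_2),\label{H2}
\end{align}
where $n_i=n(\eta_i,\bu_i)$. For the force we have used
$$\|\bff(X_1,t)-\bff(X_2,t)\|_{L_4}\le C\|\nabla\bff(t)\|_{L_4}\|X_1-X_2\|_{L_\infty}.$$
This holds because all convex combinations of $X_1$ and $X_2$ are uniformly bi-Lipschitz.

We have $W_0\in\CI_0$ and $\|W_0\|_\CI\le C\kappa$. If $\kappa_T$ is small, then \eqref{mr}, \eqref{H1} and \eqref{H2} allow us to apply the contraction principle in $\BE_T$. We obtain a solution of \eqref{lag} with
\begin{equation}\label{Wb}
\sup_t\|W(t)\|_\CI+\|W\|_{\BE_T}\le C_T\kappa,\qquad\|W(T)-e^{T\CA}W_0\|_\CI\le C_T(M+\kappa^2).
\end{equation}
Returning to Euler coordinates, we obtain a strong solution satisfying \eqref{step1}. Moreover,
$$\|U(T)\|_\CI\le C(\|W(T)\|_\CI+M),\qquad[W_0]_{1/2}\le C([U(0)]_{1/2}+M).$$
Thus \eqref{step2} follows from \eqref{Wb} and \eqref{s3}.

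For uniqueness, consider any strong solution with the same data. Its velocity belongs to $L_2(H^1_\infty)$ and carries the boundary along. Thus its flow defines coordinates \eqref{X}, in which it solves \eqref{lag} and belongs to $\BE_\tau$ for small $\tau$. As $\tau\to0$, its norm $n$ on $(0,\tau)$ tends to $\|\eta(0)\|_{H^1_4}\le C\kappa$. Estimates \eqref{mr} and \eqref{H2} hold on $(0,\tau)$ with the same constants, so the two solutions agree for a short time. If $\kappa_T$ is small, \eqref{step1} allows us to repeat this argument from any later time. Hence they agree on $J$.
\end{proof}

The return to Euler coordinates is not Lipschitz in the norm $\|\cdot\|_\CI$. We therefore estimate differences with one derivative less, in the Lagrange coordinates of one of the two solutions.

\begin{lem}\label{lem:near}
Let $U_1,U_2$ be strong solutions on $J=[t_0,t_0+T]$ for the same motion and for forces $\bff_1,\bff_2$. Assume that $\|U_i(t_0)\|_\CI+M_i\le\delta$ for $i=1,2$, where $\delta$ is small depending on $T$ and $s$. Then $D=U_1-U_2$ satisfies, for $t\in J$,
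$$|D(t)|_*\le\bigl(C\jb{t-t_0}^{-1/8}+C_T\delta\bigr)[D(t_0)]_s+C_T\|\bff_1-\bff_2\|_{L_\infty(J,L_2)}.$$
\end{lem}

\begin{proof}
Let $t_0=0$ and $[D(0)]_s<\infty$. By uniqueness, both solutions satisfy \eqref{step1}. Write $D=(\sigma,\bw)$ and $\mathrm D_t=\pd_t+\bv_1\cdot\nabla$. Also write $\fp(\rho_1)-\fp(\rho_2)=(1+\phi)\sigma$, where
$$\phi=\int_0^1\fp'(\rho_2+\tau\sigma)\,d\tau-1,\qquad\|\phi\|_{L_\infty(H^1_4)}\le C_T\delta.$$
Subtracting the equations gives $\bw=0$ on $\pd\Omega_t$ and
\begin{align*}
\mathrm D_t\sigma+\rho_1\dv\bw&=-\sigma\dv\bv_2-\bw\cdot\nabla\rho_2,\\
\mathrm D_t\bw-\frac{\CL\bw-\nabla((1+\phi)\sigma)}{\rho_1}&=-\frac{\sigma\,(\CL\bv_2-\nabla\fp(\rho_2))}{\rho_1\rho_2}-\bw\cdot\nabla\bv_2+\bff_1-\bff_2.
\end{align*}
Let $X$ be the map \eqref{X} for $U_1$, and let $\bar D=(\bar\sigma,\bar\bw)=D\circ X$. Then $\bar D\in\BW_T$, $\bar D(0)\in\CI_0$ and $[\bar D(0)]_s\le C[D(0)]_s$. In these coordinates $\mathrm D_t$ becomes $\pd_t$.

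Let $z$ stand for $\bar\sigma$ or for a component of $\nabla\bar\bw$. The viscous and pressure terms are sums of expressions $a\,\pd(a'z)$. Here $a$ and $a'$ differ from constants $a_0$ and $a_0'$ by at most $C_T\delta$ in $L_\infty(H^1_4)$. We write
$$a\,\pd(a'z)=a_0a_0'\,\pd z+\pd\bigl((aa'-a_0a_0')z\bigr)-(\pd a)a'z.$$
It follows that $\pd_t\bar D-\CA\bar D=(\mathsf H',\mathsf H'')$, where, with sums understood,
\begin{align*}
\mathsf H'&=c_1\nabla\bar\bw+c_2\bar\bw+c_3\bar\sigma,\\
\mathsf H''&=\pd(c_1z)+c_2z+c_3\bar\bw+c_4\bar\sigma+(\bff_1-\bff_2)\circ X.
\end{align*}
The coefficients may differ from one occurrence to the next. By \eqref{step1} they satisfy
$$\|c_1\|_{L_\infty(L_4\cap L_\infty)}+\|c_2\|_{L_\infty(L_4)}+\|c_3\|_{L_2(L_4\cap L_\infty)}+\|c_4\|_{L_2(L_4)}\le C_T\delta.$$
We now use the inclusions
$$(L_4\cap L_\infty)\cdot(L_2+L_4)\subset L_2,\qquad L_4\cdot L_4\subset L_2,\qquad L_4\cdot(L_2+L_4)\subset L_{4/3}+L_2\subset H^{-1}.$$
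They show that the source has finite energy, although $\bar D$ need not:
$$\|(\mathsf H',\mathsf H'')\|_{L_2(L_2\times H^{-1})}\le C_T\delta\|\bar D\|_{\BW_T}+C_T\|\bff_1-\bff_2\|_{L_\infty(L_2)}.$$
By uniqueness in $\BW_T$, the function $P=\bar D-e^{t\CA}\bar D(0)$ is the solution in \eqref{en} with this source and zero initial value. Using also \eqref{s2}, we obtain
$$\|P\|_{L_\infty(L_2)}+\|P\|_{\BW_T}\le C_T\delta\bigl([D(0)]_s+\|P\|_{\BW_T}\bigr)+C_T\|\bff_1-\bff_2\|_{L_\infty(L_2)}.$$
For small $\delta$ the term $\|P\|_{\BW_T}$ on the right is absorbed. Finally,
$$|D(t)|_*\le C|\bar D(t)|_*\le C|e^{t\CA}\bar D(0)|_*+C\|P(t)\|_{L_2},$$
and \eqref{s1} completes the proof.
\end{proof}

\section{A priori estimates uniform in time}

We now work in Euler coordinates. Let $U_1,U_2$ be strong solutions on $[0,T_*]$ for the same motion. Assume that
\begin{equation}\label{small}
M_i\le\delta,\qquad\sup_t\|U_i(t)\|_\CI\le\delta\qquad(i=1,2)
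\end{equation}
with $\delta$ small, and that $[D(0)]_{1/2}<\infty$, where $D=(\sigma,\bw)=U_1-U_2$. Put
\begin{align*}
E&=(\sigma,\ \rho_1\bv_1-\rho_2\bv_2),\\
G_1&=\rho_2\bv_2\otimes\bv_2-\rho_1\bv_1\otimes\bv_1-\bigl(\fp(\rho_1)-\fp(\rho_2)-\sigma\bigr)\bI,\\
G_2&=\theta_1\bv_1-\theta_2\bv_2.
\end{align*}
Then $E=D+(0,G_2)$ and
\begin{equation}\label{G}
|G_1|+|G_2|\le C(|U_1|+|U_2|)|D|.
\end{equation}
The conservative form of \eqref{ns} gives
$$\pd_tE-\CA E=\bigl(0,\ \DV G_1-\CL G_2+\rho_1(\bff_1-\bff_2)+\sigma\bff_2\bigr)\qquad\text{in $\Omega_t$}.$$

We remove the body by means of $\zeta_t(x)=\zeta(x-h(t))$. The functions $\tilde E=(1-\zeta_t)E$ and $\tilde G_i=(1-\zeta_t)G_i$ satisfy
\begin{equation}\label{cut}
\pd_t\tilde E-\CA_0\tilde E=(0,\ \DV\tilde G_1-\CL\tilde G_2)+H_0+\sum_{k=1}^3\pd_kH_k\qquad\text{in $\BR^3$}.
\end{equation}
The $H_k$ contain the force terms and the commutators with $\zeta_t$, including the term $-(\pd_t\zeta_t)E$. With all derivatives placed outside, the commutator terms are bounded pointwise by $C|D|$, and they are supported in $|x-h(t)|\le R+2$. Since $\bff_2$ is bounded in $L_2\cap L_{6/5}$, \eqref{n1} gives
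$$\sum_{k=0}^3\|H_k\|_{L_1}\le C\bigl(|D|_*+\|\bff_1-\bff_2\|_{L_1}\bigr).$$

For $j\le0$ set
$$\gamma_j(t)=\|\Delta_j\tilde G_1\|_{L_2}+\|\Delta_j\tilde G_2\|_{L_2}+2^{j/2}|D|_*.$$
Recall that $\|\Delta_jH\|_{L_2}\le C2^{3j/2}\|H\|_{L_1}$. Since $\tilde E-D=(0,\tilde G_2)-\zeta_tD$, we have $\|\Delta_j(\tilde E-D)\|_{L_2}\le C\gamma_j$. The operator $\CA_0$ is bounded on $L_4$ functions with spectrum in a fixed annulus, so Duhamel's formula applies to $\Delta_j\tilde E$. From \eqref{whole} and \eqref{cut} we obtain
\begin{equation}\label{far}\begin{aligned}
\|\Delta_jD(t)\|_{L_2}&\le C\gamma_j(t)+Ce^{-c4^jt}\bigl(\|\Delta_jD(0)\|_{L_2}+\gamma_j(0)\bigr)\\
&\quad+C\int_0^te^{-c4^j(t-\tau)}\Bigl(2^j\gamma_j(\tau)+2^{3j/2}\|(\bff_1-\bff_2)(\tau)\|_{L_1}\Bigr)d\tau.
\end{aligned}\end{equation}
The constants here do not depend on $T_*$ or on the path of the body.

A first consequence is that the critical norm remains finite.

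\begin{lem}\label{lem:rough}
If $\kappa_T$ is small enough, the solution in Proposition \ref{prop:step} satisfies
$$\sup_{t\in J}[U(t)]_{1/2}\le C_T\bigl(\CN(U(t_0))+M\bigr).$$
\end{lem}

\begin{proof}
Take $t_0=0$, $U_1=U$ and $U_2=U_b$, and let $e=\CN(U(0))+M$. By Lemma \ref{lem:near} and \eqref{ref}, $|D(t)|_*\le C_Te$ on $J$. By \eqref{G} and \eqref{step1},
$$\|\tilde G_i\|_{L_2}\le C(\|U_1\|_{L_4}+\|U_2\|_{L_4})^2\le C_Te.$$
Thus $\gamma_j\le C_Te$, and \eqref{far} gives $\|\Delta_jD(t)\|_{L_2}\le C\|\Delta_jD(0)\|_{L_2}+C_Te$. The claim follows from \eqref{n2} and \eqref{ref}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Write $\delta=\delta(s)$, and set
\begin{gather*}
\mathsf Y=\sup_{t\le T_*}\jb{t}^\beta[D(t)]_s,\qquad\mathsf A=\sup_{t\le T_*}\jb{t}^\beta|D(t)|_*,\\
\mathsf F=\esssup_{t>0}\jb{t}^\beta\|(\bff_1-\bff_2)(t)\|_{L_1\cap L_2}.
\end{gather*}
The numbers $\mathsf Y$ and $\mathsf A$ are finite by hypothesis, and we may assume that $\mathsf F$ is finite.

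\emph{Step 1: $\mathsf Y$ is controlled by $\mathsf A$.} Let $g=|U_1|+|U_2|$. We have $\|g\|_{L_4\cap L_\infty}\le C\delta$. By \eqref{n3} with $s=1/2$, $\|U_i^\flat\|_{L_{3,\infty}}\le C\delta$. Also $\|U_i^\sharp\|_{L_2\cap L_\infty}\le C\delta$. Hence $\|g\|_{L_{3,\infty}}\le C\delta$.

Let $r$ be as in \eqref{n3}, and define $m$ by
$$\frac1m=\frac13+\frac1r=\frac{1-s}3+\frac12.$$
Then $3/2\le m<2$ and $3/(1-s)\ge6$. By \eqref{G} and H\"older's inequality,
$$\|\tilde G_i\|_{L_{m,\infty}}\le C\|g\|_{L_{3,\infty}}\|D^\flat\|_{L_{r,\infty}}+C\|g\|_{L_{3/(1-s)}}\|D^\sharp\|_{L_2}\le C\delta[D]_s.$$
Real interpolation of Bernstein's inequality shows that $\Delta_j$ maps $L_{m,\infty}$ into $L_2$ with norm at most $C2^{3j(1/m-1/2)}=C2^{j(1-s)}$. Since $s\ge1/2$, we also have $2^{j/2}\le2^{j(1-s)}$ for $j\le0$. Therefore
\begin{equation}\label{gamma}
\gamma_j(t)\le C2^{j(1-s)}\jb{t}^{-\beta}(\delta\mathsf Y+\mathsf A).
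\end{equation}

Uniformly in $j\le0$, we have
$$2^je^{-c4^jt}\le2^{j(s-1/2)}e^{-c4^jt}\le C\jb{t}^{-\beta},\qquad\int_0^t4^je^{-c4^j(t-\tau)}\jb{\tau}^{-\beta}d\tau\le C\jb{t}^{-\beta}.$$
For the last bound, split the integral at $t/2$ and use $4^je^{-c4^jt/2}\le C/t$ on the first half. Now multiply \eqref{far} by $2^{js}\jb{t}^\beta$, and use \eqref{gamma} and \eqref{n2}. This gives
\begin{equation}\label{loop1}
\mathsf Y\le C_1\bigl([D(0)]_{1/2}+\mathsf A+\mathsf F+\delta\mathsf Y\bigr).
\end{equation}

\emph{Step 2: $\mathsf A$ is controlled by a small multiple of $\mathsf Y$.} Let $T\ge1$, and let $\delta$ be small depending on $T$.

For $t\ge2T$ we apply Lemma \ref{lem:near} on $[t-T,t]$, and note that $\jb{t}\le2\jb{t-T}$. For $t\le2T$ we apply it on $[0,2T]$, extending the solutions by Proposition \ref{prop:step} if $T_*<2T$. We obtain
\begin{equation}\label{loop2}
\mathsf A\le\bigl(C_2T^{-1/8}+C_T\delta\bigr)\mathsf Y+C_T\bigl([D(0)]_{1/2}+\mathsf F\bigr).
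\end{equation}

\emph{Step 3: choice of the constants.} The constants $C_1$ and $C_2$ are independent of $T$, $T_*$ and $\delta$. First fix $T$ with $C_1C_2T^{-1/8}\le1/4$. Then fix $\delta$ so small that Step 2 applies and $C_1(1+C_T)\delta\le1/4$. Inserting \eqref{loop2} into \eqref{loop1} yields
$$\mathsf Y\le\tfrac12\mathsf Y+C_1(1+C_T)\bigl([D(0)]_{1/2}+\mathsf F\bigr).$$
This proves Theorem \ref{thm:comp}.
\end{proof}

\section{A proof of Theorems \ref{thm:main} and \ref{thm:cor}}

Let $\delta_0=\min\{\delta(1/2),\delta(2/3)\}$. The number $\epsilon_0$ will be decreased finitely many times.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Fix $T$ so large that $CT^{-3/8}\le1/4$ in \eqref{step2}. For small $\kappa$, that estimate becomes
\begin{equation}\label{half}
\|U(t_0+T)\|_\CI\le\tfrac12\|U(t_0)\|_\CI+K_0\bigl([U(t_0)]_{1/2}+M\bigr)
\end{equation}
with a fixed constant $K_0\ge1$.

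Next apply Theorem \ref{thm:comp} with $s=1/2$, $U_1=U$ and $U_2=U_b$, and use \eqref{ref}. This gives a constant $K_1\ge1$, independent of $T_*$, such that for small $\epsilon$
\begin{equation}\label{impl}
\sup_{t\le T_*}\CN(U(t))\le\delta_0\quad\Longrightarrow\quad\sup_{t\le T_*}[U(t)]_{1/2}\le K_1\epsilon.
\end{equation}
Put $K_2=2K_0(K_1+1)$. We show by induction on $n$ that the solution exists on $[0,nT]$ and satisfies
\begin{equation}\label{ind}
\|U(kT)\|_\CI\le K_2\epsilon,\qquad[U(kT)]_{1/2}\le K_1\epsilon\qquad(0\le k\le n).
\end{equation}
This is clear for $n=0$. Suppose that it holds for $n$. We apply Proposition \ref{prop:step} and Lemma \ref{lem:rough} on each interval $[kT,(k+1)T]$ with $k\le n$. The solution extends to $[0,(n+1)T]$, and on this interval
$$\CN(U(t))\le C_T(K_1+K_2+1)\epsilon\le\delta_0,$$
provided $\epsilon_0$ is small. This condition does not depend on $n$. Now \eqref{impl} and \eqref{half} give \eqref{ind} for $n+1$.

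The bound \eqref{bound} and uniqueness follow from \eqref{ind}, Proposition \ref{prop:step} and Lemma \ref{lem:rough}.

(2) Estimate \eqref{stab1} is Theorem \ref{thm:comp} with $s=1/2$ and with $s=2/3$. Together with Bernstein's inequality it gives
$$\|\Delta_jD(t)\|_{L_q}\le C2^{j(1-3/q)}\min\bigl\{1,(4^j\jb{t})^{-1/12}\bigr\}\qquad(j\le0).$$
For $3<q\le10/3$ we have $0<1-3/q<1/6$. Summing over $j$, we get $\|D^\flat(t)\|_{L_q}\le C_q\jb{t}^{-1/2+3/(2q)}$.

For the high frequencies,
$$\|D^\sharp(t)\|_{L_q}\le\|D^\sharp(t)\|_{L_2}^{2/q}\|D^\sharp(t)\|_{L_\infty}^{1-2/q}\le C\jb{t}^{-1/(6q)},$$
and $1/(6q)\ge1/2-3/(2q)$ for $q\le10/3$. This proves the first part of \eqref{stab2}. The second part follows by the Gagliardo--Nirenberg inequality, since $D(t)$ is bounded in $H^1_4(\Omega_t)$.

(3) Let $U^n$ be the solution on $[-n,\infty)$ with $U^n(-n)=U_b(-n)$. By \eqref{ref} and part (1), it exists for small $M$ and satisfies \eqref{bound} with right side $CM$. For $n'>n$, part (2) on $[-n,\infty)$ gives
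$$\|U^{n'}(t)-U^n(t)\|_{L_{10/3}}\le C\jb{t+n}^{-1/20}.$$
By interpolation with the $H^1_4$ bound, $U^n$ converges uniformly in $x$ and locally uniformly in $t$. Each term in \eqref{ns} is the product of a uniformly convergent factor and a weakly convergent one. Hence the limit is a strong solution on $\BR$. It inherits \eqref{bound} by weak lower semicontinuity.

If two entire solutions satisfy $\CN\le\delta_0$, we apply part (2) on $[t_0,\infty)$ and let $t_0\to-\infty$. This shows that they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cor}]
(1) Let $P$ be the period. The rigid motions $\mathcal R_tz=h(t)+Q(t)z$ are determined by $\ell$ and $\omega$ up to a fixed rigid motion acting on the left. Hence $\mathcal R_{t+P}=S\circ\mathcal R_t$ for a fixed rigid motion $S$. Let $S_0$ be its linear part. If $(\rho,\bv)$ is the entire solution, then
$$\bigl(\rho(Sx,t+P),\ S_0^\top\bv(Sx,t+P)\bigr)$$
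is an entire solution for the same motion and force, and it satisfies $\CN\le\delta_0$. By uniqueness it equals $(\rho,\bv)$. This means that $(\tilde\rho,\tilde\bv)$ has period $P$.

(2) Every $P$ is now a period, so the entire solution is steady in the frame of the body. By \eqref{bound} it belongs to $H^{1,2}_4$. Conversely, a steady solution in $H^{1,2}_4$ with $\CN\le\delta_0$ defines a strong entire solution of \eqref{ns}, because the momentum equation gives $\pd_t\bv\in L_\infty(L_4)$. Thus uniqueness follows from Theorem \ref{thm:main}\,(3). The attraction property is Theorem \ref{thm:main}\,(2).

(3) Suppose first that $(\ell,\omega)$ is constant for $t\ge t_1$. The steady flow, carried along with the body, solves \eqref{ns} for $t\ge t_1$. So Theorem \ref{thm:main}\,(2) applies from time $t_1$.

In the general case let $t_n\to\infty$, and consider $(\tilde\rho,\tilde\bv)(\cdot,t_n+\cdot)$. These functions obey the spatial bounds in \eqref{bound}. By \eqref{body}, their time derivatives are bounded in $L_2(L_4)$ on bounded subsets of $\Omega\times\BR$. By the Aubin--Lions lemma, a subsequence converges uniformly on such subsets. The limit solves \eqref{body} on $\BR$ with $(\ell,\omega)=(\ell_\infty,\omega_\infty)$, and it obeys the same bounds. As in (2), it defines a strong entire solution of \eqref{ns} with $\CN\le\delta_0$. It is therefore the steady flow. Since the sequence $t_n$ was arbitrary, the proof is complete.
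\end{proof}

\section{Comment on the proof}

The rotation of the body enters only in two places. It appears in the compactly supported field $\bu_b$, and in the rigid change of coordinates made at the beginning of each time interval. The latter leaves the equations and the norms unchanged. This is why decay estimates for a body at rest are sufficient. The precise rates in Lemma \ref{lem:slow} play no role either; we need only that they tend to zero.

The exponent $s=1/2$ is forced by the body. A persistent point source in $\BR^3$ produces dyadic blocks of size $2^{3j/2}\cdot4^{-j}=2^{-j/2}$, and this is exactly the size at which the quadratic terms in \eqref{far} close. In two dimensions the same computation gives $2^{-j}$. The norm $|\cdot|_*$ is then no longer controlled, in agreement with the Stokes paradox, and our argument does not apply.

The restriction $s<3/4$, which limits the range of $q$ in \eqref{stab2}, comes from working in $L_4$. We do not expect this range to be optimal. Finally, all our results require $M$ to be small. They say nothing about fast, and in particular supersonic, motions.

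\end{document}
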